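\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\un}{\mathbf 1}
\newcommand{\cX}{\mathcal X}
\newcommand{\bX}{\overline{\mathcal X}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\me}{\medskip\noindent}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the Bansaye--Caballero--M\'el\'eard criterion\\ for scaling limits of Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Motivated by large population limits, Bansaye, Caballero and M\'el\'eard showed that rescaled Markov chains converge to a diffusion with jumps when their transitions converge on a suitable class of test functions and the limiting equation has a unique solution in law. We give a short proof of their three results, on tightness, identification and convergence, under the same hypotheses. It uses no limit theorem for semimartingales or Markov processes, and it does not use Aldous' criterion. Tightness comes from an elementary inequality, which bounds the Skorokhod modulus explicitly. Identification comes from one approximation of the test functions and from bounded convergence.
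\end{abstract}

\section{Introduction}

This note concerns the approximation of Markov chains by diffusions with jumps. For each $N\geq 1$, consider a Markov chain $(X^N_k:k\geq 0)$ in $\R^d$ which makes $v_N$ steps per unit of time, where $v_N\to\infty$. Its transitions are described by the quantities
$$
\cG^N_x(H)=v_N\,\E\big(H(X^N_{1}-X^N_0)\mid X^N_0=x\big).
$$
In population models an increment is typically built from a sum of independent variables, and $\cG^N_x(H)$ can be computed only for special functions $H$, such as exponentials. Bansaye, Caballero and M\'el\'eard \cite{BCM} proved that a rich enough class $\cH$ of such functions suffices to determine the limit of $X^N_{[v_N\cdot]}$. They deduced scaling limits for Wright--Fisher and branching processes in random environment. Our aim is a simpler proof of their criterion \cite[Theorems 2.3--2.5]{BCM}.

\me
The original proof extends the limit of $\cG^N_x$ from $\cH$ to a larger space by Cauchy sequences and extracts jump measures from it by the Riesz theorem. It then proves the convergence of the three semimartingale characteristics and extends the limiting ones continuously to the boundary. Finally it applies Theorems IX.3.9, IX.2.11 and IX.3.21 of Jacod and Shiryaev \cite{JS}. We know of no other proof in the literature, but other general theories could replace the last stage. One could use the convergence theorems for martingale problems of Ethier and Kurtz \cite[Section 4.8]{EK}, or, for a Feller limit with a known core, the semigroup approach \cite[Theorem 19.28]{Kal}. Gradinaru and Haugomat \cite{GH1,GH2} treat chains with Feller transitions through local martingale problems and a Poisson time change. These results start from the convergence of generators. One would thus still have to leave the class $\cH$, and then call on a general limit theory.

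\me
We keep the classical scheme of Stroock and Varadhan \cite{SV,Str}, tightness followed by a martingale problem, and shorten each half to the point where no such theory is needed. For tightness, we cut each increment into a large jump, a drift and a centered term. Markov's inequality then gives
$$
\p\big(|X^N_T-X^N_S|\geq r\big)\leq \kappa(r)\,\E(T-S)/v_N
$$
for bounded stopping times $S\leq T$. The right hand side is \emph{additive} in time. Summing over successive exit times therefore counts the oscillations of the path, and bounds both its supremum and its Skorokhod modulus. For identification, we observe that the hypotheses already provide a formula $\cL_x(H)$ for the limit, meaningful outside $\cH$, so that nothing has to be constructed. We only check that $\cG^N_{x_N}(H)\to\cL_x(H)$ \emph{along each convergent sequence} $x_N\to x$. This takes one inequality, treats boundary points like all others, and is exactly what bounded convergence requires.

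\me
The ingredients have well known antecedents. Successive exit times are used for tightness in \cite[Section 1.4]{SV} and by Aldous \cite{Ald}. Maximal inequalities linear in time go back to Schilling \cite{Sch}, and K\"uhn \cite{Kuhn} combines them with Aldous' criterion in continuous time. A qualitative control of increments by $\E(T-S)$ appears in \cite[Lemma 3.6]{GH1}. The extension of a convergence by positivity is Korovkin's argument \cite{Kor}, and the approximating function in Lemma \ref{lem-conv} is the one used in \cite{BCM}.

Besides basic facts on weak convergence, we quote two results, both stated in the Appendix. The first is the Arzel\`a--Ascoli description of tightness in the Skorokhod space. The second translates a martingale problem into a stochastic differential equation. It concerns a single process, and \cite{BCM} also ends with this translation. No lemma of \cite{BCM} is used.

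\me
{\bf Organization of the paper}\\
Section \ref{gene} recalls the hypotheses and the three theorems, which are proved in Section \ref{proofs}. Section \ref{persp} records weaker assumptions under which the proofs still work.

\me
{\bf Notation}\\
We write $|\cdot|$ for the Euclidean norm, $[t]$ for the integer part, $\|\cdot\|_\infty$ for the supremum norm, $\sigma^*$ for the transpose of $\sigma$ and $\Vect$ for the linear span. The symbols $o$ and $O$ refer to $u\to0$. The space $\D([0,\infty),E)$ of c\`adl\`ag paths carries the Skorokhod topology. Theorem numbers in \cite{BCM} are those of the arXiv text.

\section{The criterion for tightness and convergence}
\label{gene}

Fix a Borel set $\cX\subset\R^d$, with closure $\bX$, and a closed neighborhood $\cU$ of $0$ in $\R^d$. For $N\geq1$, let $(X^N_k:k\geq0)$ be a time homogeneous Markov chain in $\cX$, with natural filtration $(\cF^N_k)_k$. Its transition from $x\in\cX$ has the law of a variable $F^N_x$ such that $F^N_x-x\in\cU$. Given positive numbers $v_N\to\infty$, we set
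$$
Y^N_t=X^N_{[v_Nt]},\qquad \cG^N_x(H)=v_N\,\E\big(H(F^N_x-x)\big),
$$
where $H$ is bounded and measurable on $\cU$, possibly complex or vector valued. The first hypothesis controls the large jumps.

\me
{\bf Hypothesis (H0)} \emph{The quantity $\eta(a)=\sup_{N\geq1,\,x\in\cX}\cG^N_x(\un_{|u|>a})$ tends to $0$ as $a\to\infty$.}

\subsection{Test functions}

Let $C^2_{b,0}$ be the space of bounded continuous functions $H:\cU\to\R$ which have an expansion
$$
H(u)=\alpha(H)\cdot u+\sum_{i,j=1}^d\beta_{ij}(H)\,u_iu_j+o(|u|^2),
$$
with $\alpha(H)\in\R^d$ and $\beta(H)$ a symmetric matrix. We fix two bounded continuous maps from $\cU$ to $\R^d$:
\begin{itemize}
\item a {\bf specific function} $h=(h^1,\dots,h^d)\in(C^2_{b,0})^d$, such that $h(u)=u+O(|u|^2)$ and $h(u)\neq0$ for $u\neq0$;
\item a {\bf truncation function} $h_0=(h_0^1,\dots,h_0^d)$, such that $h_0(u)=u$ near $0$.
\end{itemize}

\subsection{General statements}

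{\bf Hypotheses (H1)} \emph{There is a set $\cH\subset C^2_{b,0}$ with the following properties.}
\begin{enumerate}
\item \emph{The functions $h^i$ and $h^ih^j$, $1\leq i,j\leq d$, belong to $\Vect(\cH)$.}
\item \emph{Every continuous compactly supported $g:\cU\to\R$ with $g(0)=0$ is a uniform limit of functions $g_n\in C^2_{b,0}$ such that $|h|^2g_n\in\Vect(\cH)$.}
\item \emph{For each $H\in\cH$, the functions $x\mapsto\cG^N_x(H)$ converge uniformly on $\cX$ to a bounded function $x\mapsto\cG_x(H)$.}
\end{enumerate}

\begin{thm}\label{tight}
Under {\bf (H0)} and {\bf (H1)}, if $(X^N_0)_N$ is tight in $\bX$, then $(Y^N)_N$ is tight in $\D([0,\infty),\bX)$.
\end{thm}

The next hypotheses give the limit a L\'evy--Khintchine form.

\me
{\bf Hypotheses (H2)}
\begin{enumerate}
\item \emph{For each $H\in\cH$, the function $x\mapsto\cG_x(H)$ has a continuous extension to $\bX$.}
\item \emph{There are a $\sigma$-finite measure $\mu$ on a Polish space $V$ and measurable maps $b:\bX\to\R^d$, $\sigma:\bX\to\R^{d\times d}$ and $K:\bX\times V\to\cU$ such that, for all $x\in\bX$, we have $\int_V1\wedge|K(x,v)|^2\mu(dv)<\infty$ and $\cG_x=\cL_x$ on $\cH$, where}
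\begin{equation}\label{L}
\cL_x(H)=\alpha(H)\cdot b(x)+\sum_{i,j=1}^d\beta_{ij}(H)\,(\sigma\sigma^*)_{ij}(x)+\int_V\big(H-\alpha(H)\cdot h_0\big)(K(x,v))\,\mu(dv).
\end{equation}
\end{enumerate}
The function $H-\alpha(H)\cdot h_0$ is bounded and $O(|u|^2)$. Hence \eqref{L} defines a linear form $\cL_x$ on the whole of $C^2_{b,0}$.

\begin{rem}
In \cite{BCM}, formula \eqref{L} is written with $\int_V(h_0^ih_0^j)(K(x,v))\mu(dv)$ added to $(\sigma\sigma^*)_{ij}(x)$, and with $\sum_{i,j}\beta_{ij}(H)h^i_0h^j_0$ subtracted under the integral. These two changes cancel. Our conditions on $h$ follow from those stated there.
\end{rem}

\begin{thm}\label{ident}
Under {\bf (H0)}, {\bf (H1)} and {\bf (H2)}, if $(X^N_0)_N$ is tight in $\bX$, then every limit in law of a subsequence of $(Y^N)_N$ is a semimartingale and a weak solution of
\begin{equation}\label{sde}
\begin{aligned}
X_t=X_0&+\int_0^tb(X_s)\,ds+\int_0^t\sigma(X_s)\,dB_s+\int_0^t\!\int_Vh_0(K(X_{s-},v))\,\widetilde\Pi(ds,dv)\\
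&+\int_0^t\!\int_V(\mathrm{Id}-h_0)(K(X_{s-},v))\,\Pi(ds,dv).
\end{aligned}
\end{equation}
Here $B$ is a Brownian motion in $\R^d$, $\Pi$ is a Poisson measure with intensity $ds\,\mu(dv)$ and compensated measure $\widetilde\Pi$, and $X_0$, $B$, $\Pi$ are independent.
\end{thm}

\noindent
{\bf Hypothesis (H3)} \emph{All solutions of \eqref{sde} with paths in $\D([0,\infty),\bX)$ and with the given law of $X_0$ have the same law.}

\begin{thm}\label{main}
Under {\bf (H0)}--{\bf (H3)}, if $X^N_0$ converges in law to $X_0$ in $\bX$, then $Y^N$ converges in law in $\D([0,\infty),\bX)$ to the solution of \eqref{sde}.
\end{thm}

\subsection{Proofs}
\label{proofs}

We assume {\bf (H0)} and {\bf (H1)} throughout. By {\bf (H1.1)}, {\bf (H1.3)} and the bound $|\cG^N_x(H)|\leq v_N\|H\|_\infty$ for the first values of $N$,
\begin{equation}\label{Gamma}
\Gamma:=\sup_{N,x}\Big(|\cG^N_x(h)|+\cG^N_x(|h|^2)\Big)<\infty .
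\end{equation}

\begin{lem}\label{lem-bound}
If $H:\cU\to\R$ is bounded and measurable and $H(u)=\alpha\cdot u+O(|u|^2)$ for some $\alpha\in\R^d$, then $\sup_{N,x}|\cG^N_x(H)|<\infty$.
\end{lem}

\begin{proof}
Choose $a$ with $\eta(a)<\infty$. The function $H-\alpha\cdot h$ is bounded and $O(|u|^2)$. Moreover $|h(u)|/|u|\to1$ at $0$, and $|h|$ is bounded away from zero on compact subsets of $\cU\setminus\{0\}$. So $|H-\alpha\cdot h|\leq C(|h|^2+\un_{|u|>a})$ for some $C$, and $|\cG^N_x(H)|\leq(|\alpha|+C)\Gamma+C\eta(a)$.
\end{proof}

\subsubsection{Proof of Theorem \ref{tight}}

In this part we omit the superscript $N$ from $X^N_k$ and $\cF^N_k$.

\begin{lem}\label{lem-incr}
There is a function $\kappa:(0,\infty)\to[0,\infty)$, tending to $0$ at infinity, such that for all $N\geq1$, all $r>0$ and all bounded $(\cF_k)$-stopping times $S\leq T$,
$$
\p\big(|X_T-X_S|\geq r\big)\leq\kappa(r)\,\E(T-S)/v_N .
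$$
\end{lem}

\begin{proof}
Let $a>0$ be such that $\eta(a)<\infty$. By Lemma \ref{lem-bound}, some constant $C_a$ bounds both $|\cG^N_x(u\un_{|u|\leq a})|$ and $\cG^N_x(|u|^2\un_{|u|\leq a})$ for all $N$ and $x$. Split the increment $U_k=X_{k+1}-X_k$ as
$$
U_k=J_k+A_k+D_k,\qquad J_k=U_k\un_{|U_k|>a},\qquad A_k=\E\big(U_k\un_{|U_k|\leq a}\mid\cF_k\big).
$$
Then $\E(D_k\mid\cF_k)=0$ and
$$
\p(J_k\neq0\mid\cF_k)\leq\eta(a)/v_N,\qquad|A_k|\leq C_a/v_N,\qquad\E(|D_k|^2\mid\cF_k)\leq C_a/v_N .
$$
Let $J$, $A$, $D$ be the sums of these variables over $S\leq k<T$, so that $X_T-X_S=J+A+D$, and put $\theta=\E(T-S)/v_N$. The event $\{S\leq k<T\}$ belongs to $\cF_k$, and the probabilities of these events add up to $\E(T-S)$. Using the orthogonality of martingale increments for $D$, we get
$$
\p(J\neq0)\leq\eta(a)\theta,\qquad\E|A|\leq C_a\theta,\qquad\E|D|^2\leq C_a\theta .
$$
If $|X_T-X_S|\geq r$, then $J\neq0$ or $|A|\geq r/2$ or $|D|\geq r/2$. Markov's inequality gives the claim with
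$$
\kappa(r)=\inf_a\big(\eta(a)+2C_a/r+4C_a/r^2\big),
$$
and $\limsup_{r\to\infty}\kappa(r)\leq\inf_a\eta(a)=0$.
\end{proof}

Now fix $t,r,\delta>0$ and $n=[v_Nt]$. Define $\tau_0=0$ and $\tau_{j+1}=\min\{k>\tau_j:|X_k-X_{\tau_j}|\geq r\}$, with $\min\emptyset=\infty$. For an integer $m\geq0$, apply Lemma \ref{lem-incr} to
$$
S_j=\tau_j\wedge n,\qquad T_j=\tau_{j+1}\wedge(\tau_j+m)\wedge n .
$$
When $\tau_{j+1}\leq(\tau_j+m)\wedge n$, we have $S_j=\tau_j$ and $T_j=\tau_{j+1}$. Therefore
\begin{equation}\label{gap}
\p\big(\tau_{j+1}\leq(\tau_j+m)\wedge n\big)\leq\kappa(r)\,\E(T_j-S_j)/v_N .
\end{equation}
We sum this inequality over $j\geq0$ for two values of $m$.

\me
For $m=n$, we have $T_j=S_{j+1}$ and the right hand side telescopes:
\begin{equation}\label{count}
\sum_{j\geq1}\p(\tau_j\leq n)\leq\kappa(r)\,t .
\end{equation}
Keeping only the term $j=1$, we obtain
\begin{equation}\label{sup}
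\p\Big(\sup_{s\leq t}|Y^N_s|>2r\Big)\leq\p(|X^N_0|>r)+\kappa(r)\,t .
\end{equation}

\noindent
For $m=[v_N\delta]$, we use $T_j-S_j\leq v_N\delta\,\un_{\tau_j\leq n}$. By \eqref{count}, the union of the events in \eqref{gap} has probability at most $\kappa(r)\delta\,(1+\kappa(r)t)$. Outside this union, the times $\tau_j/v_N<t$ cut $[0,t)$ into intervals which, except perhaps the last, are longer than $\delta$. On each of them $Y^N$ stays within distance $r$ of its value at the left endpoint. Thus the Skorokhod modulus, recalled in Section \ref{app-tight}, satisfies
\begin{equation}\label{mod}
\p\big(w'_t(Y^N,\delta)>2r\big)\leq\kappa(r)\,\delta\,\big(1+\kappa(r)t\big).
\end{equation}

Uniformly in $N$, the bound \eqref{sup} tends to $0$ as $r\to\infty$, and the bound \eqref{mod} tends to $0$ as $\delta\to0$ for fixed $r$. By Theorem \ref{AA}, the sequence $(Y^N)_N$ is tight in $\D([0,\infty),\R^d)$. It is therefore tight in the closed subspace $\D([0,\infty),\bX)$. \qed

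\subsubsection{Proofs of Theorems \ref{ident} and \ref{main}}

We now assume {\bf (H2)} as well. The following lemma holds along any subsequence of indices $N$, with the same proof.

\begin{lem}\label{lem-conv}
If $x_N\in\cX$ and $x_N\to x\in\bX$, then $\cG^N_{x_N}(H)\to\cL_x(H)$ for every $H\in C^2_{b,0}$.
\end{lem}

\begin{proof}
By {\bf (H1.3)}, {\bf (H2)} and linearity, this is true on $\Vect(\cH)$. Subtracting from $H$ a combination of the $h^i$, and then a combination of the $h^ih^j$, we may assume that $H(u)=o(|u|^2)$.

Let $a,\varepsilon>0$ and let $\chi:\cU\to[0,1]$ be continuous, compactly supported and equal to $1$ for $|u|\leq a$. The function $g=\chi H/|h|^2$, with $g(0)=0$, is continuous and compactly supported. By {\bf (H1.2)}, there is $\tilde g\in C^2_{b,0}$ such that $\|g-\tilde g\|_\infty\leq\varepsilon$ and $Q=|h|^2\tilde g\in\Vect(\cH)$. Since $H-Q=|h|^2(g-\tilde g)+(1-\chi)H$,
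\begin{equation}\label{sandwich}
|H-Q|\leq\varepsilon|h|^2+\|H\|_\infty\un_{|u|>a}.
\end{equation}
Let $\nu$ be the image of $\mu$ under $K(x,\cdot)$. As $\tilde g(0)=0$, we have $H-Q=o(|u|^2)$, so \eqref{L} reduces to $\cL_x(H-Q)=\int(H-Q)\,d\nu$. We integrate \eqref{sandwich} with respect to $\cG^N_{x_N}$ and to $\nu$, and use $\cG^N_{x_N}(Q)\to\cL_x(Q)$. This gives
$$
\limsup_{N\to\infty}\big|\cG^N_{x_N}(H)-\cL_x(H)\big|\leq\varepsilon\Big(\Gamma+\int|h|^2d\nu\Big)+\|H\|_\infty\big(\eta(a)+\nu(|u|>a)\big).
$$
Since $\int1\wedge|u|^2\,d\nu<\infty$, the right hand side vanishes as $\varepsilon\to0$ and $a\to\infty$.
\end{proof}

By Lemmas \ref{lem-bound} and \ref{lem-conv}, $x\mapsto\cL_x(H)$ is bounded on $\bX$ for each $H\in C^2_{b,0}$. The choices $H=h_0^i$ and $H=1\wedge|u|^2$ show that $b$, $\sigma$ and $\int_V1\wedge|K(\cdot,v)|^2\mu(dv)$ are bounded.

Fix $\xi\in\R^d$. The real and imaginary parts of $e_\xi(u)=e^{\mathrm i\xi\cdot u}-1$ belong to $C^2_{b,0}$. Set $\psi^N_\xi(x)=\cG^N_x(e_\xi)$ and
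\begin{equation}\label{psi}
\psi_\xi(x)=\cL_x(e_\xi)=\mathrm i\xi\cdot b(x)-\frac12|\sigma^*(x)\xi|^2+\int_V\big(e_\xi-\mathrm i\xi\cdot h_0\big)(K(x,v))\,\mu(dv).
\end{equation}
The conditional mean of $e^{\mathrm i\xi\cdot X^N_{k+1}}-e^{\mathrm i\xi\cdot X^N_k}$ given $\cF^N_k$ is $e^{\mathrm i\xi\cdot X^N_k}\psi^N_\xi(X^N_k)/v_N$. Hence
$$
M^N_t=e^{\mathrm i\xi\cdot Y^N_t}-\int_0^{[v_Nt]/v_N}e^{\mathrm i\xi\cdot Y^N_s}\,\psi^N_\xi(Y^N_s)\,ds
$$
is a martingale in the filtration of $Y^N$.

Let $X$ be the limit in law of a subsequence of $(Y^N)_N$. By Skorokhod's representation theorem, we may assume that $Y^N\to X$ almost surely along this subsequence. Then, almost surely, $Y^N_s\to X_s$ at every continuity time $s$ of $X$. By Lemma \ref{lem-conv}, $\psi^N_\xi(Y^N_s)\to\psi_\xi(X_s)$ at these times, hence for almost every $s$. By Lemma \ref{lem-bound}, $|\psi^N_\xi|\leq C$ with $C$ independent of $N$. So for $t$ in the set $I=\{t:X\text{ is a.s.\ continuous at }t\}$, whose complement is countable, bounded convergence gives
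\begin{equation}\label{M}
M^N_t\longrightarrow M_t:=e^{\mathrm i\xi\cdot X_t}-\int_0^te^{\mathrm i\xi\cdot X_s}\,\psi_\xi(X_s)\,ds\qquad\text{a.s.}
\end{equation}
Take $s_1\leq\dots\leq s_p\leq s<t$ in $I$ and $\Phi$ bounded and continuous. Since $|M^N_t|\leq1+Ct$,
$$
\E\big((M_t-M_s)\,\Phi(X_{s_1},\dots,X_{s_p})\big)=\lim_N\E\big((M^N_t-M^N_s)\,\Phi(Y^N_{s_1},\dots,Y^N_{s_p})\big)=0 .
$$
By right continuity, the left hand side vanishes for all times $s_1\leq\dots\leq s_p\leq s<t$. Thus $M$ is a martingale in the filtration of $X$, for every $\xi$. By Theorem \ref{rep}, $X$ is a semimartingale and a weak solution of \eqref{sde}. This proves Theorem \ref{ident}.

\me
Under the assumptions of Theorem \ref{main}, the sequence $(X^N_0)_N$ is tight, and so is $(Y^N)_N$ by Theorem \ref{tight}. Each subsequential limit solves \eqref{sde} by Theorem \ref{ident}. It has the prescribed initial law, because evaluation at time $0$ is continuous. By {\bf (H3)} all these limits have the same law, and Prokhorov's theorem shows that the whole sequence converges. \qed

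\section{Perspectives}
\label{persp}

The proofs use less than the stated hypotheses. First, the estimates \eqref{sup} and \eqref{mod}, and hence tightness, rely only on {\bf (H0)} and \eqref{Gamma}. The density assumption {\bf (H1.2)} and the existence of the limits $\cG_x(H)$ play no role in them. Nor does the Markov property: the argument applies to any adapted sequence with increments $U_k\in\cU$, if these two bounds hold almost surely with $v_N\E(H(U_k)\mid\cF_k)$ in place of $\cG^N_x(H)$.

Second, Lemma \ref{lem-conv} involves only convergent sequences of starting points. Once \eqref{Gamma} is known, Theorems \ref{ident} and \ref{main} therefore remain true when the convergence in {\bf (H1.3)} is only uniform on bounded subsets of $\cX$.

For a given population model, the remaining work is to verify the hypotheses, as is done in \cite[Sections 3 and 4]{BCM}. We have not revisited these applications.

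\section{Appendix}

We state here the two classical results used above.

\subsection{Tightness in the Skorokhod space}
\label{app-tight}

For a c\`adl\`ag path $y$ and $t,\delta>0$, let
$$
w'_t(y,\delta)=\inf\ \max_{1\leq i\leq p}\ \sup_{s,s'\in[t_{i-1},t_i)}|y_s-y_{s'}|,
$$
where the infimum runs over the subdivisions $0=t_0<\dots<t_p=t$ such that $t_i-t_{i-1}\geq\delta$ for $i<p$. The last interval may be short.

\begin{thm}[{\cite[Theorem VI.3.21]{JS}}]\label{AA}
A sequence $(Y^N)_N$ of c\`adl\`ag processes is tight in $\D([0,\infty),\R^d)$ if, for all $t,\varepsilon>0$,
$$
\lim_{R\to\infty}\sup_N\p\Big(\sup_{s\leq t}|Y^N_s|>R\Big)=0\qquad\text{and}\qquad\lim_{\delta\to0}\sup_N\p\big(w'_t(Y^N,\delta)>\varepsilon\big)=0 .
$$
\end{thm}

\subsection{Martingale problems and weak solutions}

\begin{thm}[{\cite[Theorems II.2.42 and III.2.26]{JS}}]\label{rep}
Let $\mu$ be a $\sigma$-finite measure on a Polish space $V$. Let $b:\bX\to\R^d$, $\sigma:\bX\to\R^{d\times d}$ and $K:\bX\times V\to\cU$ be measurable, with $b$, $\sigma$ and $\int_V1\wedge|K(\cdot,v)|^2\mu(dv)$ bounded. Define $\psi_\xi$ by the last expression in \eqref{psi}. Let $X$ be a c\`adl\`ag process in $\bX$ such that, for every $\xi\in\R^d$, the process $M$ in \eqref{M} is a martingale in the filtration of $X$. Then $X$ is a semimartingale, and its law is that of a weak solution of \eqref{sde}.
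\end{thm}

Theorem II.2.42 of \cite{JS} says that such an $X$ is a semimartingale with characteristics $b(X_s)ds$, $\sigma\sigma^*(X_s)ds$ and $ds\,\nu_{X_{s-}}(du)$, where $\nu_x$ is the image of $\mu$ under $K(x,\cdot)$, restricted to $u\neq0$. Theorem III.2.26 says that the laws of these semimartingales are the laws of the weak solutions of \eqref{sde}. To match the conventions of \cite{JS}, extend the coefficients by $0$ outside $\bX$, and note that a change of truncation function modifies $b$ in the same way in \eqref{sde} and in \eqref{psi}. The independence of $X_0$, $B$ and $\Pi$ is automatic for a Brownian motion and a Poisson measure relative to a common filtration \cite[Section II.6]{IW}.

\end{document}
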